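\documentclass[conference,a4paper]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\spn}{\mathrm{Span}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\vx}[1]{\mathsf{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{Bounds and Constructions for High-Rate Stabilizer Codes with Bounded Check Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For qubit stabilizer codes with checks of weight at most $w$, the largest rate compatible with polynomial distance is determined to first order in $1/w$. It is $1-(5+o(1))/w$ in general and $1-(6+o(1))/w$ for CSS codes. The upper bounds state that a rate above $1-5/(w+2)$, or above $1-6/(w+2)$ in the CSS case, forces the distance to be $O(\log n)$. They are proved by shortening the code and packing spheres in a space of errors with light syndromes. Hypergraph products attain the CSS bound to first order, and a new construction from graph products of groups attains the general one. Hence for every large $w$ there are rates at which non-CSS codes have polynomial distance, while every CSS code with the same check weight has at most logarithmic distance.
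\end{abstract}

\section{Introduction}
A stabilizer code protects quantum information only if its checks can be measured, so checks of low weight are essential. An $[[n,k,d]]$ stabilizer code has \emph{check weight} $w$ if its stabilizer is generated by operators acting on at most $w$ qubits each. A high rate $k/n$ keeps the qubit overhead low. A distance $d\ge n^\gamma$ with $\gamma>0$ is also wanted, because below threshold the failure probability decays exponentially in $d$ \cite{KP}. Asymptotically good codes exist for some constant $w$ \cite{PK,LZ}, but how the value of $w$ limits the parameters is an open question, raised in \cite{WLLKG,Wei}.

This paper treats the question for the rate. Let $R_w$ be the supremum of all $R$ for which some infinite family of codes with check weight $w$ has $k/n\ge R$ and $d\ge n^\gamma$, with $\gamma>0$ fixed. Let $R_w^{\rm CSS}$ be the same supremum over CSS codes.

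Delfosse and Z\'emor \cite{DZ} bounded the rate of low-weight codes on the erasure channel. Wei et al.\ \cite{Wei} counted incidences between checks and qubits, and their bounds give
\begin{equation}\label{eqOld}
R_w\le 1-\frac{3}{w},\qquad R_w^{\rm CSS}\le 1-\frac{4}{w+1}.
\end{equation}
These hold as soon as $d\ge4$, and to our knowledge nothing stronger has been published for polynomial distance. Sharper tradeoffs are known for surface codes \cite{Del} and for a subclass of CSS codes of check weight $4$ \cite{WLLKG}.

On the side of constructions, hyperbolic surface codes reach rate $1-4/w$, but their distance is only logarithmic \cite{BT,Del}. Hypergraph products \cite{TZ} reach rate $1-6/(w-3)$ with $d=\Omega(\sqrt n)$. Both families are CSS. This restriction is usually considered harmless, since any stabilizer code can be turned into a CSS code at the cost of constant factors \cite{BTL}. Non-CSS codes have given shorter high-rate codes in numerical searches \cite{Lee}, but we know of no proof of an asymptotic advantage at equal check weight.

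In summary, the coefficient of $1/w$ in $1-R_w$ was known only to lie between $3$ and $6$, and it was not known whether $R_w$ and $R_w^{\rm CSS}$ differ. We settle both points.

\subsection{Main Idea and Contribution}
The method resembles, and borrows its terminology from, the work of Wang, Zhang and Lin \cite{WZL} on binary locally repairable codes. They fix a minimal family of low-weight checks, called an $\mathcal L$-cover, and shorten the code at the heavy columns of its matrix. Counting the ones in the matrix shows that many columns survive. A sphere packing is then carried out in the structured space that remains, the $\mathcal L$-space.

We work with the syndrome matrix of a stabilizer code, where the useful structure is in the columns of weight at most $2$. Sphere packing shows that there are few such columns unless $d=O(\log n)$. A qubit with no such column lies in at least $5$ checks, or at least $6$ if the code is CSS. The outcome is
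\begin{equation}\label{eqMain}
R_w=1-\frac5w+O(w^{-4/3}),\quad R_w^{\rm CSS}=1-\frac6w+O(w^{-2}).
\end{equation}

The first contribution is the pair of upper bounds (Theorem~\ref{thmUpper}). They improve \eqref{eqOld} for every $w\ge4$, and they need only $d/\log n\to\infty$. The classical counterpart, that many columns of weight $2$ force logarithmic distance, is well known \cite{Gal,OTA}.

The second contribution is a family of codes with polynomial distance in which almost every qubit lies in exactly $5$ checks (Theorem~\ref{thmCons}). These codes attain the general bound to first order, so they beat every CSS code of the same check weight (Corollary~\ref{corSep}). The result is asymptotic: our proof needs a large $w$, and the exponent $\gamma$ is small.

\subsection{Organization}
Section II sets up the $\mathcal L$-space of a stabilizer code and proves the bound in a special case. Section III extends it to all codes by shortening. Section IV contains the construction, and Section V lists what remains open.

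\section{The $\mathcal L$-Space for Stabilizer Codes}
We ignore phases and write $\mathbb F_2^2=\{0,X,Y,Z\}$. Put $\langle P,Q\rangle=1$ if $P$ and $Q$ are distinct and nonzero, and $\langle P,Q\rangle=0$ otherwise. An \emph{error} is a vector $\vec e\in(\mathbb F_2^2)^n$, and $\wt(\vec e)$ is the number of its nonzero entries. The form $\langle\cdot,\cdot\rangle$ extends to errors by summation over the qubits. Two errors \emph{commute} if the form vanishes on them, and otherwise each \emph{detects} the other.

A stabilizer code is a subspace $S\subseteq S^\perp$ of dimension $m=n-k$, and we assume $k\ge1$. Its \emph{logical operators} are the vectors of $S^\perp\setminus S$, and $d$ is their least weight. For a set $U$ of qubits, $d(U)\ge d$ denotes the least weight of a logical operator supported in $U$, or $\infty$ if there is none. The code is CSS if $S$ is spanned by \emph{pure} vectors, that is, vectors over $\{0,X\}$ or over $\{0,Z\}$.

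\begin{definition}
An $\mathcal L$-cover of a code with check weight $w$ is a basis $H$ of $S$ whose elements, the checks, have weight at most $w$. The syndrome $\syn(\vec e)$ is the set of checks that detect $\vec e$. An error of weight one is light if $|\syn(\vec e)|\le2$. The $\mathcal L$-space $\mathcal V(U)$ is the span of the light errors supported in $U$.
\end{definition}

For a CSS code we always take the checks to be pure. This is possible because the $X$-part and the $Z$-part of a vector of $S$ again lie in $S$. The \emph{degree} of a qubit is the number of checks acting on it.

Light errors behave like the edges of a graph, so balls in the $\mathcal L$-space can be packed as in the Moore bound \cite{AHL}. Short cycles that belong to $S$ must be removed first.

\begin{proposition}\label{propPack}
If $d(U)\ge2t+1$ for an integer $t\ge1$, then
\begin{equation}\label{eqPack}
\dim\mathcal V(U)\le m+(m+1)^{1+1/t}.
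\end{equation}
\end{proposition}
\begin{proof}
Take a basis of $\mathcal V(U)$ made of light errors. Since $\dim(S\cap\mathcal V(U))\le m$, we can discard at most $m$ of them so that the span of the rest meets $S$ only in $0$.

Form a multigraph on $\nu=m+1$ vertices, namely the checks and one extra vertex. Each remaining error is an edge joining the checks in its syndrome, and the extra vertex supplies any missing ends. The sum of the errors along a cycle is nonzero, has empty syndrome and is not in $S$. It is therefore a logical operator supported in $U$, and the girth is at least $2t+1$.

Let $B_0\subseteq\dots\subseteq B_t$ be the balls around some vertex. As $|B_t|\le\nu$, some $j<t$ satisfies $|B_{j+1}|\le\nu^{1/t}|B_j|$. By the girth bound, the edges meeting $B_j$ form a tree on $B_{j+1}$, so there are fewer than $\nu^{1/t}|B_j|$ of them. Delete $B_j$ and repeat in the remaining graph. The deleted balls are disjoint, so the number of edges is at most $\nu^{1+1/t}$.
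\end{proof}

\subsection{Bound for Codes without Weak Qubits}
Call a qubit \emph{weak} if some nonzero error on that qubit alone has $|\syn(\vec e)|\le1$. In this section and the next, put
\[
c=6\ \text{ for CSS codes},\qquad c=5\ \text{ in general}.
\]

\begin{corollary}\label{corNoWeak}
If $U$ contains no weak qubit and $d(U)\ge2t+1\ge3$, then
\begin{equation}\label{eqNoWeak}
c\,|U|\le(w+1)m+(m+1)^{1+1/t}.
\end{equation}
\end{corollary}
\begin{proof}
Fix $j\in U$ and let $a_j=\dim\mathcal V(\{j\})$. A check acting on $j$ detects exactly two of the three errors on $j$. So the sizes of the three syndromes add up to $2\deg(j)$. For $a_j=0,1,2$ this sum is at least $9,8,6$ respectively, whence $\deg(j)\ge5-a_j$.

In a CSS code, $\deg(j)$ is the sum of the syndrome sizes of $X$ and $Z$ on $j$. Both are at least $2$, and at most $a_j$ of them equal $2$. So $\deg(j)\ge6-a_j$.

Counting the nonzero entries of the checks gives
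\[
wm\ge\sum_{j\in U}\deg(j)\ge c\,|U|-\dim\mathcal V(U),
\]
and \eqref{eqPack} finishes the proof.
\end{proof}

The two values of $c$ have a simple meaning. The syndromes of the errors on one qubit form a binary code of dimension $2$. For distance $3$, such a code needs length $5$. In the CSS case it is a direct sum of two repetition codes and needs length $6$.

\section{New Upper Bound for Stabilizer Codes}
A general code may have many weak qubits. We remove them by shortening, which keeps the dimension and the check weight.

\begin{lemma}\label{lemShorten}
Let $U$ be a set of qubits of degree at most $\Delta$ with $d(U)\ge3$, and let $M\subseteq U$ consist of weak qubits. Then there is a code $S'$ on the qubits outside $M$ such that
\begin{itemize}
\item[(i)] $S'$ encodes $k$ qubits, and is CSS if $S$ is;
\item[(ii)] $S'$ has an $\mathcal L$-cover made of restrictions of checks of $S$;
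\item[(iii)] $d'(U\setminus M)\ge d(U)/(1+\Delta)$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $j\in M$ choose a nonzero error $\vec p_j$ on $j$ with $|\syn(\vec p_j)|\le1$. In the CSS case it can be chosen pure. Let $F$ be the span of these errors. Let $H_1$ be the set of checks that detect some $\vec p_j$, and let $H_0=H\setminus H_1$. Every check in $H_1$ is the whole syndrome of some $\vec p_j$. Hence $S\cap F^\perp=\spn(H_0)$ and $\dim(F\cap S^\perp)=|M|-|H_1|$. The space $F\cap S^\perp$ is spanned by vectors of weight at most $2$ supported in $U$, so it equals $F\cap S$.

Let $S'$ be the restriction of $\spn(H_0)$ to the qubits outside $M$. On $M$, the vectors of $\spn(H_0)$ agree with vectors of $F$, so their restrictions commute. The kernel of the restriction map is $F\cap S$. Therefore
\[
\dim S'=|H_0|-(|M|-|H_1|)=m-|M|,
\]
which gives (i). An independent subset of the restricted checks gives (ii).

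Let $\vec e'$ be a logical operator of $S'$ supported in $U\setminus M$, extended by zero on $M$. Its syndrome lies in $H_1$ and has size at most $\Delta\,\wt(\vec e')$. Adding one $\vec p_j$ for each violated check gives $\vec e\in S^\perp\cap F^\perp$, supported in $U$, with $\wt(\vec e)\le(1+\Delta)\wt(\vec e')$. If $\vec e$ were in $S$, it would be in $\spn(H_0)$ and $\vec e'$ would be in $S'$. So $\vec e$ is a logical operator, and (iii) follows.
\end{proof}

Shortening can create new weak qubits, so we repeat it until few are left.

\begin{theorem}\label{thmUpper}
Let $w\ge4$, $n\ge2$ and $0<\eta\le1$, and put $t=\lceil\eta^{-1}\log_2n\rceil$. If an $[[n,k,d]]$ code with check weight $w$ has
\[
d\ge(1+w/\eta)^{\lceil1/\eta\rceil}(2t+1),
\]
then
\begin{equation}\label{eqUpper}
\frac kn\le1-\frac{c-14\eta}{w+2}.
\end{equation}
In particular, every family with $d/\log n\to\infty$ satisfies $\limsup k/n\le1-c/(w+2)$.
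\end{theorem}
\begin{proof}
Put $\Delta=w/\eta$ and $J=\lceil1/\eta\rceil$. Let $U_0$ be the set of qubits of degree at most $\Delta$. At most $wn/\Delta=\eta n$ qubits lie outside $U_0$.

Start from $S_0=S$. For $i=0,\dots,J-1$, let $M_i$ be the set of qubits of $U_i$ that are weak in $S_i$. Let $S_{i+1}$ be the code given by Lemma~\ref{lemShorten}, and put $U_{i+1}=U_i\setminus M_i$. Weights and degrees never increase. By the hypothesis on $d$, the distance of $S_i$ on $U_i$ is at least $2t+1$ throughout.

The sets $M_i$ are disjoint, so $|M_i|\le\eta n$ for some $i<J$. Let $m_i=\dim S_i\le n-k$. The code $S_i$ has length $k+m_i$, so $|U_i\setminus M_i|\ge k+m_i-2\eta n$. Also $(m_i+1)^{1/t}\le2^\eta\le1+\eta$. Corollary~\ref{corNoWeak}, applied to $S_i$ and $U_i\setminus M_i$, gives
\[
c\,(k+m_i-2\eta n)\le(w+2)m_i+\eta n+1.
\]
Here $1\le\eta n$, because $n\ge d>t\ge1/\eta$. Since $c\le6\le w+2$, we obtain
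\[
ck\le(w+2-c)(n-k)+14\eta n,
\]
which is \eqref{eqUpper}.
\end{proof}

Table~\ref{tabComp} compares the new bounds with \eqref{eqOld}. The logarithm in Theorem~\ref{thmUpper} has the right order. Indeed, hyperbolic surface codes have $d=\Theta(\log n)$, and their rate $1-4/w$ exceeds the CSS bound for $w\ge5$ and the general bound for $w\ge9$.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
$w$ & $5$ & $6$ & $8$ & $10$\\ \hline
General, bound \eqref{eqOld} & $2/5$ & $1/2$ & $5/8$ & $7/10$\\
General, Theorem~\ref{thmUpper} & $2/7$ & $3/8$ & $1/2$ & $7/12$\\ \hline
CSS, bound \eqref{eqOld} & $1/3$ & $3/7$ & $5/9$ & $7/11$\\
CSS, Theorem~\ref{thmUpper} & $1/7$ & $1/4$ & $2/5$ & $1/2$\\ \hline
\end{tabular}
\caption{Upper bounds on $R_w$ and $R_w^{\rm CSS}$.}
\label{tabComp}
\end{table}

\subsection{The Optimal Rate of CSS Codes}
\begin{corollary}\label{corCSS}
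For $w\ge7$,
\[
1-\frac6{w-3}\le R_w^{\rm CSS}\le1-\frac6{w+2}.
\]
\end{corollary}
\begin{proof}
Only the lower bound is left, and it follows from known codes. By \cite{Gal}, there are arbitrarily long parity check matrices with column weight $3$ and row weight $w-3$ whose codes have linear distance. Delete dependent rows to get a full-rank $m_0\times n_0$ matrix with $m_0/n_0\le3/(w-3)$. By \cite{TZ}, its hypergraph product with itself is a CSS code with check weight $w$ and parameters $[[n_0^2+m_0^2,(n_0-m_0)^2,\Omega(n_0)]]$. Its rate is at least $1-2m_0/n_0$.
\end{proof}

\section{Construction Attaining the Upper Bound}
To attain the general bound, almost every qubit should lie in five checks, acting on it as $X,Z,X,Z,Y$. We therefore use five \emph{classes} of checks, with
\[
P_1=P_3=X,\qquad P_2=P_4=Z,\qquad P_5=Y.
\]
Classes $1,3$ are \emph{twins}, and so are classes $2,4$. Commutation is restored by a small number of auxiliary qubits, as in the product codes of \cite{TZ,LAV}. In place of a product of graphs we use a graph product of groups.

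Let $\Gamma$ be the graph whose twelve vertices are the elements of
\begin{gather*}
K_1=\{u,\vx{14}\},\qquad K_2=\{u,\vx{23}\},\qquad K_5=\{v,\vx{53},\vx{54}\},\\
K_3=\{\vx{32},\vx{34},\vx{35}\},\qquad K_4=\{\vx{41},\vx{43},\vx{45}\}.
\end{gather*}
Its edges are the pairs inside each $K_\alpha$, together with six \emph{bridges}
\[
\{u,v\},\ \{\vx{14},\vx{41}\},\ \{\vx{23},\vx{32}\},\ \{\vx{34},\vx{43}\},\ \{\vx{35},\vx{53}\},\ \{\vx{45},\vx{54}\}.
\]
Each vertex $i$ lies on one bridge, whose other end we call $i^*$. The maximal cliques of $\Gamma$ are the five sets $K_\alpha$ and the six bridges. Two sets $K_\alpha,K_\beta$ joined by a bridge are disjoint.

Fix an even integer $D$ and put $w_D=D^3+3D^2$. Let $G_u$ be cyclic of order $D^2$, and let $G_i$ be cyclic of order $D$ for $i\ne u$. Let $W$ be the free product of the $G_i$, modulo the relations that $G_i$ and $G_j$ commute whenever $i$ and $j$ are adjacent. For a clique $J$ put $G_J=\prod_{i\in J}G_i$. Write $A_\alpha=G_{K_\alpha}$, a group of order $D^3$.

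The \emph{length} $|x|$ of $x\in W$ is the least number of factors from the groups $G_i$ whose product is $x$. The \emph{descent set} $T(x)$ consists of those $i$ for which some shortest such product ends with a factor from $G_i$. We use two standard consequences of the normal form theorem for graph products \cite{Green,HW}.
\begin{itemize}
\item[(N1)] Each $T(x)$ is a clique, and $G_J\cap G_{J'}=G_{J\cap J'}$.
\item[(N2)] Each coset $xG_J$ has a unique shortest element $z$, its \emph{gate}. It is the only element of the coset with $T(z)\cap J=\emptyset$. If $g\in G_J$ has nontrivial coordinates exactly on $J'$, then $|zg|=|z|+|J'|$. Moreover, $T(zg)$ consists of $J'$ and of those vertices of $T(z)$ that are adjacent to all of $J'$.
\end{itemize}

\begin{construction}\label{cons}
Define an infinite code $\widetilde{\mathcal C}$ as follows.
\begin{itemize}
\item There is a \emph{main} qubit for each element of $W$.
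\item There is an \emph{auxiliary} qubit for each \emph{grid}, meaning a coset $x(G_i\times G_{i^*})$ of a bridge. On it we label $X$ and $Z$ as $Q_i$ and $Q_{i^*}$, in an order fixed for each bridge.
\item There is a check of class $\alpha$ for each coset $xA_\alpha$. It acts as $P_\alpha$ on the main qubits in $xA_\alpha$. For each $i\in K_\alpha$, it acts as $Q_i$ on every grid of the bridge $\{i,i^*\}$ that meets $xA_\alpha$.
\end{itemize}
The group $W$ acts on $\widetilde{\mathcal C}$ from the left. For a normal subgroup $N$ of finite index, the qubits of the finite code $\mathcal C_N$ are the $N$-orbits of qubits. Let $\pi$ send a finitely supported error to its sums over the orbits. The stabilizer of $\mathcal C_N$ is spanned by the images of the checks under $\pi$.
\end{construction}

\begin{example}
The grid $x(G_u\times G_v)$ has $D$ rows, which are cosets of $G_u$, and $D^2$ columns, which are cosets of $G_v$. Each row lies in one check of class $1$ and one of class $2$, and each column lies in one check of class $5$. So the error $Q_v$ on this grid is detected by classes $1$ and $2$ together. This is why $K_1$ and $K_2$ overlap. With separate bridges, a check of class $5$ would split into two parts that no check detects.
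\end{example}

\begin{lemma}\label{lemCommute}
The checks of $\widetilde{\mathcal C}$ commute. All check weights and qubit degrees are at most $w_D$.
\end{lemma}
\begin{proof}
Two checks of the same class, or of twin classes, agree wherever both act. Checks of classes $1$ and $2$ share $0$ or $D^2$ main qubits, an even number, and agree on their common auxiliary qubits.

For the other seven pairs of classes, $P_\alpha\ne P_\beta$ and exactly one bridge $\{i,i^*\}$ joins $K_\alpha$ to $K_\beta$. By (N1), the two checks share at most one main qubit. A grid of that bridge which meets both checks does so in a coset of $G_i$ and a coset of $G_{i^*}$, and these two cosets intersect. So the checks either share nothing, or share one main and one auxiliary qubit and differ on both. In each case they commute.

A check acts on $D^3$ main qubits and on $\sum_{i\in K_\alpha}D^3/|G_i|\le3D^2$ auxiliary qubits. Every degree is at most $D^2+2D$.
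\end{proof}

The key property is that an error with a small syndrome is equivalent to a small error. We prove it by peeling the error from the outside in, sorting group elements by descent sets as in \cite{DDJMO}.

\begin{lemma}\label{lemSound}
Let $D\ge600$. For every finitely supported error $\vec e$ of $\widetilde{\mathcal C}$ there is an error $\vec e'$, differing from $\vec e$ by a finite sum of checks, with
\[
\wt(\vec e')\le9w_D\,|\syn(\vec e)|.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: Blocks.} Let $y\in W$, let $T=T(y)$, and let $z$ be the gate of $yG_T$. The \emph{block} of $y$ is the product set
\[
B=z\prod_{i\in T}(G_i\setminus\{1\}).
\]
By (N2), all its elements have descent set $T$ and the same length, which we call the \emph{level} of $B$. The blocks partition $W$. An \emph{$i$-line} of $B$ is obtained by varying only the coordinate $i$, and has at least $D-1$ elements.

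We assign every check and every component of an error to a block. A check belongs to the block of its gate, and a main qubit to its own block. An auxiliary qubit carries two bits, the coefficients of $Q_i$ and $Q_{i^*}$. If its grid has gate $z'$, then by (N2) the set $z'(G_i\setminus\{1\})$ is an $i$-line of a block with $i^*\notin T$. We assign the bit $Q_i$ to that line. Conversely, every $i$-line with $i^*\notin T$ receives exactly one bit.

Thus the part $\vec e_B$ of an error in $B$ consists of a function $e:B\to\mathbb F_2^2$ and functions $s_i:B\to\mathbb F_2$, with $s_i$ constant on $i$-lines. Here $s_i=0$ if $i\notin T$, and all $s_i$ vanish if $T$ is a bridge. Always $\wt(\vec e_B)\le w_D$.

Call the class $\alpha$ \emph{outward} for $B$ if $K_\alpha\cap T=\emptyset$, and \emph{inward} otherwise. For $y\in B$, the check $yA_\alpha$ has gate $y$ if $\alpha$ is outward, and has lower level if $\alpha$ is inward. The bit of the line $z'(G_i\setminus\{1\})$ is detected by the checks $z'gA_\alpha$ with $g\in G_i$ and $i^*\in K_\alpha$. Such a class $\alpha$ is outward, since $T$ lies in a set $K_\beta$ that is joined to $K_\alpha$ by a bridge. So these checks belong to $B$, except for at most two with $g=1$, which have lower level. We record two consequences.

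(a) The part $\vec e_B$ is detected only by checks of $B$ and by checks of lower level. For $y\in B$ and $\alpha$ outward, its syndrome bit at $yA_\alpha$ is
\begin{equation}\label{eqSigma}
\sigma_\alpha(y)=\langle P_\alpha,e(y)\rangle+\sum_{i:\ i^*\in K_\alpha}s_i(y).
\end{equation}

(b) If $T=K_\beta$, then the check $zA_\beta$, viewed as an error, has $e\equiv P_\beta$ on $B$ and $s_i\equiv1$ for all $i\in T$. By (N2), all its other components have lower level.

\emph{Step 2: Costs.} Give each check a \emph{cost}, depending on its class $\alpha$ and on the descent set $T'$ of its gate. Every check of class $5$ costs $4$. A check of class $\alpha\le4$ is \emph{expensive} if two conditions hold:
\begin{itemize}
\item $T'$ meets $K_{\bar\alpha}$, where $\bar\alpha$ is the twin of $\alpha$;
\item $\vx{23}\notin T'$ if $\alpha$ is odd, and $\vx{14}\notin T'$ if $\alpha$ is even.
\end{itemize}
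An expensive check costs $8$ for $\alpha=1,2$ and $9$ for $\alpha=3,4$. All remaining checks cost $3$. The code and the costs are symmetric under exchanging $1\leftrightarrow2$, $3\leftrightarrow4$ and $X\leftrightarrow Z$.

Table~\ref{tabCost} lists all descent sets $T$ up to this symmetry. For $y$ with $T(y)=T$, a positive entry is the cost of an outward check $yA_\alpha$. A negative entry is minus an upper bound on the cost of an inward one.

Only the entries $-3$ need comment. By (N2), the descent set $T'$ of the gate of an inward check contains $T\setminus K_\alpha$ and misses $K_\alpha$. For classes $2$ and $4$ in the rows containing $\vx{14}$, this gives $\vx{14}\in T'$. In the other cases it places $T'$ inside one of $K_3,K_4,K_5$, and that set misses $K_{\bar\alpha}$. So none of these checks is expensive.

The errors $X$, $Z$, $Y$ on a main qubit are detected by the classes $\{2,4,5\}$, $\{1,3,5\}$, $\{1,2,3,4\}$ respectively. The last three columns add the corresponding entries, and all the sums are positive.

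\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|rrrrr|rrr|}
\hline
$T$ & $1$ & $2$ & $3$ & $4$ & $5$ & $X$ & $Z$ & $Y$\\ \hline
$\emptyset$ & $3$ & $3$ & $3$ & $3$ & $4$ & $10$ & $10$ & $12$\\
$\emptyset\ne T\subseteq K_5$ & $3$ & $3$ & $3$ & $3$ & $-4$ & $2$ & $2$ & $12$\\
$\emptyset\ne T\subseteq K_3$ & $8$ & $3$ & $-9$ & $3$ & $4$ & $10$ & $3$ & $5$\\
$\{\vx{14}\}$ & $-8$ & $3$ & $9$ & $3$ & $4$ & $10$ & $5$ & $7$\\
$\{u\}$ & $-8$ & $-8$ & $9$ & $9$ & $4$ & $5$ & $5$ & $2$\\
$\{u,\vx{14}\}$ & $-8$ & $-3$ & $9$ & $3$ & $4$ & $4$ & $5$ & $1$\\
$\{u,v\}$ & $-3$ & $-3$ & $9$ & $9$ & $-4$ & $2$ & $2$ & $12$\\
$\{\vx{14},\vx{41}\}$ & $-3$ & $3$ & $9$ & $-3$ & $4$ & $4$ & $10$ & $6$\\
$\{\vx{34},\vx{43}\}$ & $8$ & $8$ & $-3$ & $-3$ & $4$ & $9$ & $9$ & $10$\\
$\{\vx{35},\vx{53}\}$ & $8$ & $3$ & $-3$ & $3$ & $-4$ & $2$ & $1$ & $11$\\ \hline
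\end{tabular}
\caption{Signed costs of the five checks at a main qubit.}
\label{tabCost}
\end{table}

\emph{Step 3: One block.} Let $\Out$ and $\In$ be the total costs of the checks that detect $\vec e_B$ and that belong to $B$, respectively to lower levels. We claim that, after possibly adding the check in (b),
\begin{equation}\label{eqClaim}
\vec e_B=0\quad\text{or}\quad\Out>\In.
\end{equation}
Let $\ell$ be the number of nonzero bits in $\vec e_B$. If $\ell=0$, then \eqref{eqClaim} follows by summing Table~\ref{tabCost} over the main qubits with $e(y)\ne0$.

Otherwise $\emptyset\ne T\subseteq K_\beta$ for some $\beta$, and by symmetry we may take $\beta\in\{1,3,5\}$. Since $X+Y+Z=0$, equation \eqref{eqSigma} gives
\begin{align*}
\beta=1:\quad & s_u+s_{\vx{14}}=\sigma_3+\sigma_4+\sigma_5;\\
\beta=3:\quad & s_{\vx{32}}+s_{\vx{34}}=\sigma_2+\sigma_4,\\
& s_{\vx{34}}+s_{\vx{35}}=\sigma_1+\sigma_4+\sigma_5;\\
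\beta=5:\quad & s_v+s_{\vx{53}}=\sigma_1+\sigma_3,\quad s_v+s_{\vx{54}}=\sigma_2+\sigma_4.
\end{align*}
Let $F\subseteq B$ be the set of points where some outward $\sigma_\alpha$ is nonzero. Outside $F$, all the $s_i$ with $i\in K_\beta$ agree. If $T\ne K_\beta$, one of them is zero, so each is supported in $F$.

If $T=K_\beta$, choose $y,y'\in B$ independently and uniformly, and pass from $y$ to $y'$ by changing one coordinate at a time. This visits at most four points, each uniformly distributed. If none of them is in $F$, then all the $s_i$ take one common value on all of them, because $s_i$ is constant on $i$-lines. Averaging over $y'$, we find a constant $b$ such that every $s_i$ equals $b$ outside a set of at most $4|F|$ points. If $b=1$, add the check in (b). This does not change $F$.

In either case, each $s_i$ is now supported on at most $4|F|$ points. For the new value of $\ell$ this gives $\ell\le12|F|/(D-1)$, and so
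\begin{equation}\label{eqOut}
\Out\ge3|F|\ge(D-1)\ell/4.
\end{equation}
The case $\ell=0$ has been treated, so let $\ell\ge1$. The bits are detected by at most $2\ell$ checks of lower level, of total cost at most $18\ell$. If $T\ne\{u,\vx{14}\}$, the main qubits of $B$ lie in at most two inward checks, of total cost at most $18$.

If $T=\{u,\vx{14}\}$, they lie in one check of class $1$, and in one check of class $2$ for each $u$-line. The latter cost $3$ each. At most $\ell$ of these lines have $s_u=1$. Consider a line with $s_u=0$ whose check detects $e$. It contains a point $y$ with $\sigma_3(y)+\sigma_5(y)=\langle Z,e(y)\rangle=1$, and this point contributes at least $4$ to $\Out$. So these inward checks cost at most $8+3\ell+\frac34\Out$ in total.

In all cases $\In\le36\ell+\frac34\Out$. By \eqref{eqOut} and $D\ge600$ we have $36\ell<\frac14\Out$, which proves \eqref{eqClaim}.

\emph{Step 4: Peeling.} Take a block $B$ of highest level with $\vec e_B\ne0$. Add a check if Step 3 requires it, and then remove $\vec e_B$ from the error. By (b) only lower levels can gain components, so repeating this ends with the zero error.

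Adding a check does not change the syndrome. By (a), the checks of $B$ see only $\vec e_B$, so removing $\vec e_B$ clears all of them. By \eqref{eqClaim}, each nonzero removal therefore lowers the total cost of the syndrome by at least $1$. The initial cost is at most $9|\syn(\vec e)|$. Let $\vec e'$ be the sum of the removed parts.
\end{proof}

It remains to choose $N$. The \emph{Tanner graph} joins each check to the qubits it acts on. Appendix~\ref{appA} gives normal subgroups $N$ of arbitrarily large finite index with the following property. Every nontrivial element of $N$ moves every vertex of the Tanner graph by a distance greater than $\rho$, where
\begin{equation}\label{eqRho}
\rho=\Omega(\log|W/N|).
\end{equation}

\begin{theorem}\label{thmCons}
Let $D\ge600$ be even. There is $\gamma>0$ such that infinitely many of the codes $\mathcal C_N$ have check weight $w_D=D^3+3D^2$ and satisfy
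\[
\frac kn\ge1-\frac5{D^3},\qquad d\ge n^\gamma.
\]
\end{theorem}
\begin{proof}
For checks $\vec g,\vec h$ of $\widetilde{\mathcal C}$, Lemma~\ref{lemCommute} gives $\langle\pi\vec g,\pi\vec h\rangle=\sum_{\kappa\in N}\langle\vec g,\kappa\vec h\rangle=0$. So $\mathcal C_N$ is a stabilizer code with check weight $w_D$. Since $N$ acts freely, there are $5|W/N|/D^3$ checks, and $|W/N|\le n\le2|W/N|$. The bound on $k$ follows.

Let $\vec f$ be a logical operator of weight $d$. Its $N$-periodic lift $\tilde{\vec f}$ commutes with every check of $\widetilde{\mathcal C}$. Fix a qubit in the support of $\tilde{\vec f}$. Let $\vec e_j$ be the restriction of $\tilde{\vec f}$ to the qubits within distance $2j$ of it in the Tanner graph, and put $a_j=\wt(\vec e_j)$. Then $a_0=1$.

A check that detects $\vec e_j$ also detects $\tilde{\vec f}+\vec e_j$, so it meets the support of $\vec e_{j+1}+\vec e_j$. Hence $|\syn(\vec e_j)|\le w_D(a_{j+1}-a_j)$. Lemma~\ref{lemSound} now gives an error $\vec e'_j$, equivalent to $\vec e_j$, of weight at most $9w_D^2(a_{j+1}-a_j)$.

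Suppose $4j\le\rho$. Then no two qubits of $\vec e_j$ lie in the same orbit, so $\pi\vec e_j$ is the restriction of $\vec f$ to $a_j$ qubits. In particular $a_j\le d$. The vector $\vec f+\pi\vec e_j+\pi\vec e'_j$ is a logical operator of weight at most $d-a_j+\wt(\vec e'_j)$. By the minimality of $d$,
\[
a_j\le9w_D^2(a_{j+1}-a_j).
\]
It follows that $d\ge\bigl(1+1/(9w_D^2)\bigr)^{\lfloor\rho/4\rfloor}$. By \eqref{eqRho}, this is at least a fixed positive power of $n$ when $n$ is large.
\end{proof}

\begin{corollary}\label{corSep}
For all sufficiently large $w$,
\[
1-\frac5{(w^{1/3}-3)^3}\le R_w\le1-\frac5{w+2},
\]
and therefore \eqref{eqMain} holds. Moreover, for $D$ as in Theorem~\ref{thmCons}, every CSS code of rate at least $1-5/D^3$ and check weight at most $1.19\,w_D$ has $d=O(\log n)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thmCons} with the largest even $D\le w^{1/3}-1$, for which $w_D\le w$. Together with Theorem~\ref{thmUpper} and Corollary~\ref{corCSS}, this gives the displayed bounds and \eqref{eqMain}. For the last statement, $D\ge600$ implies $1.19\,w_D+2<\frac65D^3$. So the rate $1-5/D^3$ is strictly above the CSS bound, and Theorem~\ref{thmUpper} applies with a small fixed $\eta$.
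\end{proof}

\section{Conclusions}
Shortening and sphere packing in an $\mathcal L$-space show that codes of high rate and superlogarithmic distance need about five checks per qubit, and about six if they are CSS. Both numbers are attained with polynomial distance. This determines the optimal rate to first order in $1/w$ and shows that the CSS restriction has an asymptotic price.

The exact values of $R_w$ and $R_w^{\rm CSS}$ for a given $w$ remain open. Our construction needs $w>2\cdot10^8$, and we have not tried to lower this threshold, so the least weight at which the two differ is unknown. We also do not know whether the coefficients $5$ and $6$ can be attained with linear distance.

\appendices
\section{}\label{appA}
We construct the subgroups $N$. The embedding below is due to Hsu and Wise \cite{HW}, and the use of congruence subgroups to obtain a logarithmic radius goes back to Margulis \cite{Mar}.

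Embed each $G_i$ in the symmetric group on $|G_i|$ letters. By the normal form theorem, $W$ embeds in the graph product of these symmetric groups over $\Gamma$. That product is a Coxeter group in which the product of two distinct generators has order $2$, $3$ or $\infty$. Its geometric representation is faithful \cite[Section 5.4]{Hum}. It is also integral, because $2\cos(\pi/\mu)\in\{0,1,2\}$ for $\mu\in\{2,3,\infty\}$. So we may regard $W$ as a subgroup of $\mathrm{GL}_r(\mathbb Z)$, where $r$ depends only on $D$.

Let $b\ge2$ bound the absolute row sums of all matrices in the groups $G_i$. For a large integer $q$, let $N$ be the kernel of reduction modulo $q$. Then $|W/N|\le q^{r^2}$. If $x\in N$ is not the identity $I$, some entry of $x-I$ has absolute value at least $q$. Hence $b^{|x|}+1\ge q$, that is, $|x|\ge\log_b(q-1)$. Since $W$ is infinite, it follows that $|W/N|\to\infty$ as $q\to\infty$.

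Each vertex of the Tanner graph is a coset $xG_J$ with $|J|\le3$, and adjacent cosets intersect. Suppose $\kappa\in N$ moves the vertex $xG_J$ by a distance at most $\rho$. Following a shortest path gives $|x^{-1}\kappa x|\le3(\rho+1)$. As $N$ is normal, this forces $\kappa=1$ whenever $3(\rho+1)<\log_b(q-1)$. The largest such $\rho$ satisfies \eqref{eqRho}.

\end{document}
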